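\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_{q^2}}
\newcommand{\fqc}{\overline{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cyclotomic function fields with quadratic modulus]{A short proof of the characterization of cyclotomic function fields with irreducible quadratic modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a function field over $\fq$ with genus $(q+1)(q-2)/2$, exactly $q+1$ rational places and a cyclic group of $\fq$-automorphisms of order $q^2-1$. Arakelian and Quoos proved that $\F$ is a cyclotomic function field with irreducible quadratic modulus. We give a short proof with no case distinctions, in which a Lagrange resolvent produces a torsion point of the Carlitz module inside $\F$. We also shorten their determination of the full automorphism group, by an argument that covers characteristic two as well.
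\end{abstract}

\maketitle

\section{Introduction}

Several important function fields over finite fields can be recognized from a few of their invariants. The Hermitian function field is determined by its genus and its number of rational places \cite{RS}. For the Artin--Mumford function field one prescribes the genus and a group of automorphisms \cite{AK}, and the characterization of the GK function field in \cite{GK} uses all three kinds of data.

Cyclotomic function fields are the basic objects in the explicit class field theory of $F=\fq(x)$ developed by Hayes \cite{Hayes}. There is one such field $F(\Lambda_M)$ for each nonzero polynomial $M$ over $\fq$. If $M$ is monic, irreducible and quadratic, a case examined by Ma, Xing and Yeo \cite{MXY}, then $\F=F(\Lambda_M)$ satisfies the following conditions.
\begin{itemize}
\item[(A)] There is a cyclic subgroup $G\leq\aut_{\fq}(\F)$ of order $q^2-1$.
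\item[(B)] The genus of $\F$ is $g=(q+1)(q-2)/2$.
\item[(C)] The number of rational places of $\F$ is $q+1$.
\end{itemize}

Arakelian and Quoos \cite[Theorem 3.6]{AQ} proved the converse: a function field over $\fq$ satisfying (A), (B) and (C) is $\fq$-isomorphic to $F(\Lambda_M)$ for some such $M$. They first find the short orbits of $G$ by a case analysis of the solutions of the Riemann--Hurwitz formula. They then write $\F$ as a Kummer extension of degree $q-1$ with $q+1$ unknown exponents, reduce to two families of equations, exclude one family by a norm computation, and match the other with an equation for $F(\Lambda_M)$. Chen and Hu \cite{CH} have recently followed the same plan for the modulus $x^2$. We know of no other proof of the theorem.

Our purpose is to give a simpler proof, and this is done in Section \ref{character}. It rests on two observations. First, the stabilizer in $G$ of a rational place embeds in $\fq^*$. This standard fact forces the rational places to form one orbit, and the case analysis disappears. Second, no equation for $\F$ is needed. A Lagrange resolvent at a fixed place of $G$ leads to a function $w$ with $\tau(w)=(\alpha-x)w$, where $\tau$ is the Frobenius endomorphism and $\alpha\in\fqs\setminus\fq$. The coordinates of $w$ are then torsion points of the Carlitz module. In a cyclotomic function field this identity, and the factorization of $w$, are known properties of Thakur's Gauss sums \cite{Thakur}; see also \cite{AP} and \cite[Section 4.3.1]{De}. Thakur builds his sums from torsion points, and we run his construction backwards.

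Section \ref{full}, which is not needed for the characterization, deals with the second result of Arakelian and Quoos \cite[Theorem 4.7]{AQ}, the full automorphism group of $F(\Lambda_M)$ for odd $q$. We obtain it for all $q>2$, without using the theory of large automorphism groups.

\section{Preliminaries}

Throughout, $q$ is a power of a prime $p$, and $\fqc$ is an algebraic closure of $\fq$. Our general reference for function fields is \cite{St}.

\subsection{Automorphisms and the Frobenius map}

Let $\F$ be a function field of genus $g$ with full constant field $\fq$, and put $\F'=\fqc\F=\fqc\otimes_{\fq}\F$. We regard $\aut_{\fq}(\F)$ as a subgroup of $\aut_{\fqc}(\F')$. The order and the value of a function $z$ at a place $P$ are written $\ord_P(z)$ and $z(P)$.

Let $S\leq\aut_{\fqc}(\F')$ be a finite group of order prime to $p$. The stabilizer of a place $P$ is denoted by $S_P$, and its order is the ramification index of $P$ over the fixed field $(\F')^S$. The orbit of $P$ is \emph{short} if $S_P\neq 1$, and \emph{long} otherwise. If $t$ is a local parameter at $P$, then
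\begin{equation}\label{chi}
\chi_P\colon S_P\longrightarrow\fqc^{\,*},\qquad \chi_P(\sigma)=\big(\sigma(t)/t\big)(P),
\end{equation}
is an injective homomorphism \cite[Chapter IV, \S2]{Serre}. If $g_S$ is the genus of $(\F')^S$, the Riemann--Hurwitz formula \cite[Theorems 3.4.13 and 3.5.1]{St} reads
\begin{equation}\label{rh}
2g-2=|S|(2g_S-2)+\sum_P(|S_P|-1).
\end{equation}

The places of $\F'$ are the points of a smooth projective curve defined over $\fq$, so they are permuted by the $q$-Frobenius morphism $\Phi$. We identify the rational places of $\F$ with the places fixed by $\Phi$. Pull-back by $\Phi$ is the $\fqc$-linear field endomorphism
$$
\tau\colon\F'\longrightarrow\F',\qquad \tau(c\otimes z)=c\otimes z^q .
$$
Both $\tau$ and $\Phi$ commute with $\aut_{\fq}(\F)$. For nonzero $z\in\F'$ we have
\begin{equation}\label{frob}
\tau(z)(P)=z(\Phi(P)),\qquad \ord_P(\tau(z))=q\,\ord_{\Phi(P)}(z).
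\end{equation}
The second formula follows from the first on writing $z$ as a unit at $\Phi(P)$ times a power of a local parameter taken in $\F$.

\subsection{Cyclotomic function fields}\label{cyc}

Let $F=\fq(x)$. The Carlitz operator on an algebraic closure of $F$ is the $\fq$-linear map
$$
\varphi(z)=z^q+xz .
$$
For a nonzero $M\in\fq[T]$, the kernel of $M(\varphi)$ is denoted by $\Lambda_M$, and $F(\Lambda_M)$ is the cyclotomic function field with modulus $M$.

We need only the following facts; see \cite[Sections 1 and 2]{Hayes}. Let $M$ be monic and irreducible of degree $d$. Then $\Lambda_M$ is a one-dimensional vector space over $\fq[T]/(M)$, with $T$ acting as $\varphi$. In particular, $F(\Lambda_M)=F(y)$ for every nonzero $y\in\Lambda_M$. Moreover, $F(\Lambda_M)/F$ is a cyclic extension of degree $q^d-1$.

\section{The characterization of $F(\Lambda_M)$}\label{character}

In this section $\F$ is a function field over $\fq$ satisfying (A), (B) and (C). We put $n=q^2-1$, write $\Omega$ for the set of rational places, and set $D=\sum_{P\in\Omega}P$. We begin with a direct proof of the orbit structure found in \cite[Lemma 3.2]{AQ}.

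\begin{lem}\label{orbits}
The field $\F^G$ is rational. The short orbits of $G$ on the places of $\F'$ are $\Omega$, if $q>2$, and two fixed places $Q$ and $Q'$, which are interchanged by $\Phi$. The set $\Omega$ is an orbit for every $q$.
\end{lem}

\begin{proof}
At $P\in\Omega$ we can take the local parameter in $\F$, so \eqref{chi} embeds $G_P$ in $\fq^*$. The orbit of $P$ therefore has at least $q+1$ elements, and it lies in $\Omega$. Hence $\Omega$ is an orbit, and each of its places has as stabilizer the subgroup $H\leq G$ of order $q-1$.

For $S=H$ and for $S=G$, the places of $\Omega$ contribute $(q+1)(q-2)=2g$ to the sum in \eqref{rh}. Thus
$$
0\leq\sum_{P\notin\Omega}(|S_P|-1)=2|S|(1-g_S)-2 .
$$
So $g_S=0$, and $\F^H$ and $\F^G$ are rational. For $S=G$ the equality becomes
\begin{equation}\label{count}
\sum_{\Delta}(n-|\Delta|)=2n-2,
\end{equation}
where $\Delta$ runs over the short orbits of $G$ other than $\Omega$.

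A generator of $G$ acts on the rational field $(\F')^H$ as a M\"obius transformation, so it fixes some place $R$ of that field. The places above $R$ form a $G$-orbit $\Delta_0$ of size $\ell\leq q-1$, which is therefore not $\Omega$. The places of $\Omega$ lie over $q+1$ distinct rational places of $\F^H$, and $\F^H$ has no others. Hence $R$ is not fixed by the Frobenius map, and $\Phi(\Delta_0)$ is a second orbit of size $\ell$.

Removing these two orbits from \eqref{count} leaves the sum
$$
2\ell-2\leq 2q-4<n/2 .
$$
Every short orbit contributes at least $n/2$, so no orbit remains and $\ell=1$. Finally, $\Phi$ permutes the two fixed places of $G$ and moves one of them, so it interchanges them.
\end{proof}

Write $\F^G=\fq(x)$, where the pole of $x$ is the rational place under $\Omega$, and put $\alpha=x(Q)$. The fibres of $x$ are the orbits of $G$. By Lemma \ref{orbits} we have $x(Q')=\alpha^q\neq\alpha$ and $\alpha^{q^2}=\alpha$, so $\alpha\in\fqs\setminus\fq$. Also
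\begin{equation}\label{divx}
\divi(x-\alpha)=nQ-(q-1)D,\qquad \divi(x-\alpha^q)=nQ'-(q-1)D.
\end{equation}
For every other $\beta\in\fqc$, the zeros of $x-\beta$ are simple and form a long orbit.

\begin{lem}\label{resolvent}
There is a function $w\in\F'$ with $\divi(w)=Q+qQ'-D$.
\end{lem}

\begin{proof}
Take a local parameter $t$ at $Q$ and form the Lagrange resolvent
$$
u=\sum_{\sigma\in G}\chi_Q(\sigma)^{-1}\sigma(t).
$$
Then $(u/t)(Q)=n$, which is nonzero in $\fq$, so $\ord_Q(u)=1$. Moreover, $\sigma(u)=\chi_Q(\sigma)u$ for all $\sigma\in G$. Since $\tau$ is $\fqc$-linear and commutes with $G$, the quotient $\tau(u)/u$ lies in $(\F')^G$. Its order at the totally ramified place $Q'$ is thus a multiple of $n$. By \eqref{frob}, this says that
$$
\ord_{Q'}(u)\equiv q \pmod n .
$$

The divisor of $u$ is $G$-invariant. Multiplying $u$ by suitable integer powers of the functions $x-\beta$ with $\beta\neq\alpha$, we can therefore make the order at $Q'$ equal to $q$ and remove all zeros and poles outside $\Omega\cup\{Q,Q'\}$. The resulting function has divisor $Q+qQ'+mD$ for some integer $m$. This divisor has degree zero, so $m=-1$.
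\end{proof}

We can now prove the theorem of Arakelian and Quoos.

\begin{thm}\label{main}
Let $\F$ be a function field over $\fq$ of genus $(q+1)(q-2)/2$ with exactly $q+1$ rational places, and suppose that $\aut_{\fq}(\F)$ contains a subgroup $G\cong\fqs^*$. Then $\F$ is $\fq$-isomorphic to $F(\Lambda_M)$ for some monic irreducible $M\in\fq[T]$ of degree two. In fact, $\F=F(\Lambda_M)$ with $F=\F^G=\fq(x)$, for a suitable choice of $x$.
\end{thm}

\begin{proof}
Let $x$, $\alpha$ and $w$ be as above. By \eqref{frob}, the divisor of $\tau(w)$ is $q^2Q+qQ'-qD$. Hence $\tau(w)/w$ has divisor $nQ-(q-1)D$, and \eqref{divx} gives
$$
\tau(w)=c(\alpha-x)w\qquad\text{for some } c\in\fqc^{\,*}.
$$
Let $s\in\F$ be a local parameter at a place $P\in\Omega$. Since $sw$ is a unit at $P$ and $\Phi(P)=P$, the function
$$
\frac{\tau(sw)}{sw}=c\,s^{q-1}(\alpha-x)
$$
takes the value $1$ at $P$. Thus $c^{-1}=-(s^{q-1}x)(P)\in\fq^*$. Replacing $x$ by $cx$ and $\alpha$ by $c\alpha$, we may assume that $c=1$.

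The $\fqc$-linear extension to $\F'$ of the Carlitz operator on $\F$ is $\varphi(z)=\tau(z)+xz$. So we have shown that
$$
\varphi(w)=\alpha w .
$$
Let $M$ be the minimal polynomial of $\alpha$ over $\fq$, which is quadratic. Then $M(\varphi)(w)=M(\alpha)w=0$. Write $w=\sum_i c_i\otimes y_i$, where the $y_i\in\F$ are nonzero and the $c_i\in\fqc$ are linearly independent over $\fq$. From $\sum_i c_i\otimes M(\varphi)(y_i)=0$ we get $y_1\in\Lambda_M$. Therefore $F(\Lambda_M)=F(y_1)\subseteq\F$. Both fields have degree $q^2-1$ over $F$, so they are equal.
\end{proof}

\section{The full automorphism group}\label{full}

Now let $\F=F(\Lambda_M)$, with $M=T^2+aT+b$ irreducible over $\fq$, and let $\alpha$ be a root of $M$. Put $G=\gal(\F/F)$ and $\bar G=\aut_{\fqc}(\F')$.

We use the equation of $\F$ given in \cite{MXY} and \cite[Proposition 3.1]{AQ}, which can be derived as follows. Take a nonzero $y\in\Lambda_M$ and put $v=x+y^{q-1}$. Then $\varphi(y)=vy$ and $\varphi^2(y)=(v^q-v)y^q+v^2y$. As $M(\varphi)(y)=0$, we obtain
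\begin{equation}\label{model}
\F=\fq(v,y),\qquad y^{q-1}=-\frac{M(v)}{v^q-v}.
\end{equation}
By Kummer theory \cite[Proposition 3.7.3]{St}, the extension $\F'/\fqc(v)$ has degree $q-1$, is totally ramified over the points of
$$
B=\PP^1(\fq)\cup\{\alpha,\alpha^q\},
$$
and is unramified elsewhere. Its Galois group $H$ consists of the maps $(v,y)\mapsto(v,cy)$ with $c\in\fq^*$. These fix $x$, so $H\leq G$.

For $c\in B$, let $P_c$ be the place over $v=c$. The rational places of $\F$ are the $P_c$ with $c\in\PP^1(\fq)$, and \eqref{rh} gives $2g-2=-2(q-1)+(q+3)(q-2)$. This confirms (A), (B) and (C), so Lemma \ref{orbits} applies. For $q=2$ the field $\F$ is rational, and from now on we assume $q>2$.

\begin{lem}\label{pencil}
Every $\sigma\in\bar G$ maps $\fqc(v)$ onto itself.
\end{lem}

\begin{proof}
Let $D$ be the sum of the rational places, and let $E=P_\alpha+P_{\alpha^q}$. From \eqref{model} and the ramification just described,
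$$
\divi(y)=E-D+(q-1)P_\infty,\qquad \divi\big(dv/M(v)\big)=(q-2)D-E .
$$
So $\omega=y^{q-2}dv/M(v)$ has divisor $(q-3)E+(q-2)(q-1)P_\infty$.

Let $P$ be a place with $v(P)\notin B$. The differential $\eta=(v-v(P))^{q-2}\omega$ is holomorphic and has order exactly $q-2$ at $P$. If a function $f$ had pole divisor $(q-1)P$, then $f\eta$ would have a simple pole at $P$ and no other pole, contrary to the residue theorem.

Both $\sigma(v)$ and $1/\sigma(v)$ have a single pole, of order $q-1$. Hence $\divi(\sigma(v))=(q-1)(P_c-P_d)$ for some $c,d\in B$. This is also the divisor of a fractional linear function of $v$, so $\sigma(v)$ is such a function.
\end{proof}

For odd $q$, the next statement is \cite[Theorem 4.7]{AQ}. The automorphism $\mu$ and the count of rational points in the proof of (i) are taken from \cite[Section 4]{AQ}.

\begin{thm}\label{aut}
Let $q>2$. Every element of $\bar G$ is defined over $\fqs$, and the following hold.
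\begin{itemize}
\item[(i)] If $q>3$, then $|\bar G|=2(q^2-1)$, so the cyclic group $G$ is normal of index two in $\bar G$. The group $\aut_{\fq}(\F)$ equals $G$ for odd $q$, and equals $\bar G$ for even $q$.
\item[(ii)] If $q=3$, then $|\bar G|=48$. The field $\F'$ is hyperelliptic, its hyperelliptic involution $\iota$ is the involution of $G$, and $\bar G/\langle\iota\rangle\cong\PGL(2,3)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Gamma$ be the stabilizer of the branch locus $B$ in $\PGL(2,\fqc)$. By Lemma \ref{pencil}, restriction to $\fqc(v)$ embeds $\bar G/H$ in $\Gamma$.

(i) An element of $\Gamma$ sends at least $q-1\geq3$ points of $\PP^1(\fq)$ into $\PP^1(\fq)$, so it belongs to $\PGL(2,q)$. Thus $\Gamma$ is the stabilizer of $\{\alpha,\alpha^q\}$ in $\PGL(2,q)$. The latter group is transitive on the $q(q-1)/2$ conjugate pairs in $\fqs\setminus\fq$. Hence $|\Gamma|=2(q+1)$ and $|\bar G|\leq2(q^2-1)$.

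Choose $\lambda\in\fqs$ with $\lambda^{q-1}=-1$. By \eqref{model},
$$
\mu\colon(v,y)\longmapsto(-v-a,\lambda y)
$$
is an automorphism. It sends $x$ to $-x-a$, which differs from $x$ because $a\neq0$ when $p=2$. So $\mu\notin G$ and $\bar G=G\cup\mu G$. Finally, $\mu$ is defined over $\fq$ exactly when $\lambda\in\fq$, that is, when $p=2$.

(ii) After translating $v$ by an element of $\mathbb{F}_3$, we may take $M(v)=v^2+1$ in \eqref{model}. With $z=(v^3-v)y$ the equation becomes $z^2=v-v^5$. So $\F'$ is hyperelliptic, $H=\langle\iota\rangle$, and $B=\{\infty,0,\pm1,\pm i\}$ with $i^2=-1$. Choose $\zeta\in\mathbb{F}_9$ with $\zeta^2=i$, and consider the automorphism $\varepsilon\colon(v,z)\mapsto(iv,\zeta z)$. Since $G$ is transitive on the rational places, $\langle G,\varepsilon\rangle$ is transitive on $B$.

An element $v\mapsto cv+d$ of $\Gamma$ permutes the five finite points of $B$, whose sum is zero. This forces $d=0$, and then $c^4=1$. Hence the stabilizer of $\infty$ in $\Gamma$ has order $4$ and is generated by the image of $\varepsilon$. It follows that $|\Gamma|=24$ and that $\langle G,\varepsilon\rangle$ maps onto $\Gamma$. Thus $\bar G=\langle G,\varepsilon\rangle$ has order $48$ and is defined over $\mathbb{F}_9$.

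It remains to identify $\Gamma$. An element of order $3$ in $\PGL(2,\overline{\mathbb{F}}_3)$ is conjugate to $v\mapsto v+1$, which commutes only with translations. So a Sylow $3$-subgroup of $\Gamma$ is its own centralizer, and its normalizer has order at most $6$. There are therefore four such subgroups, each with normalizer $\Sym(3)$. The kernel of the action of $\Gamma$ on them is a normal subgroup of $\Sym(3)$ with no element of order $3$, so it is trivial. Hence $\Gamma\cong\Sym(4)\cong\PGL(2,3)$.
\end{proof}

\begin{rem}
The modulus in Theorem \ref{main} depends on $\F$, as it does in the proof in \cite{AQ}, and it cannot be prescribed in advance. To see this, let $q>3$ be odd, and let $\theta\colon F(\Lambda_M)\to F(\Lambda_N)$ be an $\fq$-isomorphism, with $M$ and $N$ monic irreducible quadratics. Theorem \ref{aut} gives $\theta(F)=F$. The poles of $x$ are the rational places, so $\theta(x)=cx+d$ with $c,d\in\fq$.

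In either field, let $s$ be a local parameter at a rational place $P$. The value $(s^{q-1}x)(P)$ does not depend on $s$ and, by the transitivity of $G$, it does not depend on $P$. Taking $P=P_0$ and $s=1/y$ shows that it is $-1$. Hence $c=1$, and comparing the branch points of $x$ gives $N(T)=M(T+d)$. For instance, $T^2+2$ and $T^2+3$ give fields that are not isomorphic over $\mathbb{F}_5$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} B. Angl\`es and F. Pellarin, \emph{Universal Gauss--Thakur sums and $L$-series}, Invent. Math. 200 (2015), 653--669.

\bibitem{AK} N. Arakelian and G. Korchm\'aros, \emph{A characterization of the Artin--Mumford curve}, J. Number Theory 154 (2015), 278--291.

\bibitem{AQ} N. Arakelian and L. Quoos, \emph{Cyclotomic function fields over finite fields with irreducible quadratic modulus}, arXiv:2309.05424 (2023).

\bibitem{CH} H. Chen and C. Hu, \emph{A note on cyclotomic function fields with quadratic modulus}, arXiv:2603.23930 (2026).

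\bibitem{De} F. Demeslay, \emph{A class formula for $L$-series in positive characteristic}, arXiv:1412.3704 (2014).

\bibitem{GK} M. Giulietti and G. Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.

\bibitem{Hayes} D. R. Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. 189 (1974), 77--91.

\bibitem{MXY} L. Ma, C. Xing and S. L. Yeo, \emph{On automorphism groups of cyclotomic function fields over finite fields}, J. Number Theory 169 (2016), 406--419.

\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, \emph{A characterization of Hermitian function fields over finite fields}, J. Reine Angew. Math. 457 (1994), 185--188.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

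\bibitem{Thakur} D. S. Thakur, \emph{Gauss sums for $\fq[T]$}, Invent. Math. 94 (1988), 105--112.

\end{thebibliography}

\end{document}
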